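\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,enumerate,amssymb,amsthm}
\title{Regular Cayley maps and skew-morphisms of finite groups with a small kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\T{\mathcal{T}}
\def\Z{\mathbb{Z}}
\def\Al{\mathsf{A}}
\def\Sy{\mathsf{S}}
\def\Kl{\mathsf{V}_4}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cm}{CM}
\DeclareMathOperator{\kr}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs and Kwon classified the regular Cayley maps on dihedral groups whose
power function has a kernel of order at most $4$. We remove both the hypothesis
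on the group and the hypothesis that there is a map: we determine all
skew-morphisms of all finite groups with kernel of order at most $4$. A kernel of
order $2$ occurs only for $\Z_2$ and $D_3$. Kernels of order $3$ and $4$ occur in
three infinite families and finitely many further cases. We also prove, for every
$k$, that a group having a skew-morphism with kernel of order $k$ has a cyclic
subgroup whose index is bounded in terms of $k$.

\medskip\noindent{\it Keywords:} regular Cayley map, skew-morphism, kernel, group factorization.

\medskip\noindent{\it MSC 2020:} 05C10, 05E18, 20D40.
\end{abstract}

\section{Introduction}

Throughout, groups are finite, graphs are simple and connected, and maps are
oriented. We write $D_n$ for the dihedral group of order $2n$, $\Sy_n$ and $\Al_n$
for the symmetric and alternating groups, and $\Kl$ for the normal four-subgroup
of $\Sy_4$. Let $X=X^{-1}$ be a generating set of a group $G$ with $1\notin X$. A
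cyclic permutation $\mathbf p$ of $X$ prescribes a rotation at each vertex of the
Cayley graph, and so defines the \emph{Cayley map} $\cm(G,X,\mathbf p)$. The map is
\emph{regular} if its automorphism group is transitive on darts. By Jajcay and
\v Sir\'a\v n \cite{JS02}, this happens exactly when $\mathbf p$ extends to a
\emph{skew-morphism} of $G$. This is a permutation $\psi$ of $G$, of order $d$ say,
such that $\psi(1)=1$ and $\psi(gh)=\psi(g)\psi^{\pi(g)}(h)$ for some
\emph{power function} $\pi:G\to\Z_d$. Its \emph{kernel} is the subgroup
$\kr(\pi)=\{g\in G:\pi(g)=1\}$.

Conder, Jajcay and Tucker \cite{CJT16} proved that the kernel is non-trivial if
$G\ne1$. Kov\'acs and Kwon \cite{KK16} showed that, apart from the octahedron, a
regular Cayley map on a dihedral group has kernel of order at least $4$, and they
classified the maps attaining this bound. Since then all regular Cayley maps
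\cite{KK21} and all skew-morphisms \cite{HKK23} of dihedral groups have been found.
Other classifications also fix the class of groups; see \cite{CT14} for maps on
cyclic groups, \cite{BCV22} for simple groups, and \cite{H26,HQ26} for kernels of
small index in cyclic $2$-groups and semidihedral groups.

Here we bound the order of the kernel and let the group be arbitrary. By a
\emph{triple} we mean $\T=(A,G,y)$, where $G\le A$, the subgroup $Y=\gen y$ is
core-free in $A$, $A=GY$ and $G\cap Y=1$. Two triples are \emph{equivalent} if a
group isomorphism takes one to the other. Skew-morphisms of $G$ correspond to
triples (see 2.1), and the kernel is then $K=G\cap G^y$. We always put
$$
n=|G|,\qquad d=|Y|,\qquad k=|K|.
$$
We need two constructions.

\paragraph{Bipartite triples.}
For $l,\delta\in\{0,1\}$, and with $c=a^{2^{e-1}}b^{2^{e-1}}$, let $P(e;l,\delta)$ be
the group
$$
\gen{a,b\mid a^{2^e}=b^{2^e}=[a^2,b^2]=1,\ (b^2)^a=b^{-2}c^l,\
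(a^2)^b=a^{-2}c^l,\ (ab)^2=c^\delta}.
$$
Let $A_0=P\rtimes\gen t$, where $t$ is an involution and $a^t=b$, and where $P$,
the subgroup $G_0$ and the integers $r,j$ are as in one of the following cases.
\begin{enumerate}[(B1)]
\item $P=\gen{g,h\mid g^{3^e}=h^{3^e}=1,\ h^g=h^\rho}$ with $e\ge1$ and
$\rho\equiv4,7\pmod 9$; $g^t=g$, $h^t=h^{-1}$, $a=gh$; $G_0=\gen{g,t}$; $r=3$, $j=0$.
\item $P=\gen a\times\gen b\cong\Z_r^2$; $G_0=\gen{ab,ta^j}$; $r\in\{2,4\}$, $j\in\{0,1\}$.
\item $P=P(2;0,0)$; $G_0=\gen{ab,a^2b^2,ta^j}$; $r=2$, $j\in\{0,1\}$.
\item $P=P(e;l,\delta)$ with $e\ge3$; $G_0=\gen{aba^{\varepsilon2^{e-1}},ta^{j}}$ with
$\varepsilon\in\{0,1\}$; $r=2$, $j=-2$.
\end{enumerate}
Take $m\ge1$ coprime to $|A_0|$, and $u,\lambda\in\Z_m$ such that $u^r=1$, $u-1$ is a
unit and $\lambda^2=u^j$. Let $a$ act on $V=\Z_m^2$ as $\mathrm{diag}(1,u)$, and let
$t$ interchange the coordinates. With $v=(1,0)$, we call
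$(V\rtimes A_0,\ \gen{(1,\lambda)}\rtimes G_0,\ va)$ a \emph{bipartite triple}.

\paragraph{Tripartite triples.}
Let $R$ be the ring $\Z_{3^{e+1}}$, $e\ge0$, or the ring $\Z_3[\xi]/(\xi^2)$. Let
$\gamma$ generate its group of units and let $\nu$ generate its maximal ideal. In
$A_0=\AGL(1,R)$ let $y_0$ be $z\mapsto\gamma z$, and let
$$
G_0=G(\nu)=\{z\mapsto(1+\nu\beta)z+\beta:\beta\in R\}.
$$
Take $m\ge1$ coprime to $6$ and $\omega\in\Z_m$ with $\omega^2+\omega+1=0$. Let $A_0$
act on $V=\Z_m^2$ through $\AGL(1,3)$, so that $z\mapsto z+1$ acts as
$\mathrm{diag}(\omega,\omega^{-1})$ and $z\mapsto-z$ interchanges the coordinates.
With $v=(1,1)$, we call $(V\rtimes A_0,\ \gen{(1,0)}\rtimes G_0,\ vy_0)$ a
\emph{tripartite triple}.

\begin{thm}\label{main}
A skew-morphism of a non-trivial group has kernel of order $k\le4$ if and only if
its triple $(A,G,y)$ is equivalent to one of the following. In cases (5)--(9), $k=4$.
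\begin{enumerate}[(1)]
\item $A=G$, $y=1$ and $k=n\in\{2,3,4\}$.
\item A bipartite triple; $k=3$ for (B1), and $k=4$ otherwise.
\item A tripartite triple; $k=3$.
\item $A$ is $\Sy_4$, $\Al_5$, $\PGL(2,5)$ or $\PSL(3,2)$, acting on $d=4,5,6,7$
points respectively, $G$ is a point stabilizer and $y$ is a $d$-cycle;
$k=2,3,4,4$ respectively.
\item $A$ is $\Al_4$ or $\Sy_4$, $G$ is a Sylow $2$-subgroup and $y$ is a $3$-cycle.
\item $A$ is one of the central extensions $\Sy_4\times\Z_2$ and $\Al_4\rtimes\Z_4$
of $\Sy_4$, $G$ is the preimage of $\Sy_3$ and $y$ maps to a $4$-cycle; $(n,d)=(12,4)$.
\item $A=E\rtimes\gen z$, where $E$ is $\Sy_4\times\Z_2$ or $\GL(2,3)$, with centre
$\gen c$, and the involution $z$ sends $x\in E$ to $x$ or $xc$ according as $x$ is
even or odd in $E/\gen c=\Sy_4$. Here $y$ is $z$ times an element of order $3$, and
$G/\gen c=\{x\theta(x):x\in D\}$, where $D$ is a Sylow $2$-subgroup of $\Sy_4$ and
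$\theta:D\to\gen z$ is a homomorphism non-trivial on $\Kl$; $(n,d)=(16,6)$.
\item $A$ is the fibre product over $\Sy_4$ of $\GL(2,3)$ and
$(\Z_4^3/\gen{(1,1,1)})\rtimes\Sy_3$, where $\Sy_3$ permutes the coordinates, $G$ is
the preimage of a subgroup $\Sy_3$ of $\GL(2,3)$, and $y$ maps to a $4$-cycle;
$(n,d)=(24,8)$.
\item $A=\Al_4\times A_1$, $y=((1\,2\,3),y_1)$ and
$G=\{(g,g_1):g_1\in G_1,\ g\Kl=\theta(g_1)\}$. Here $(A_1,G_1,y_1)$ is a tripartite
triple with $R=\Z_3$ or the triple with group $\Al_5$ in (4), and
$\theta:G_1\to\Al_4/\Kl$ is an epimorphism.
\end{enumerate}
\end{thm}

Different parameters may give equivalent triples; we do not count the equivalence
classes. For maps we obtain the following.

\begin{cor}\label{maps}
The skew-morphisms associated with regular Cayley maps with $|\kr(\pi)|\le4$ are
those in Theorem~\ref{main}, except for (1) with $n\ge3$ and (6) with
$A=\Al_4\rtimes\Z_4$. A bipartite or tripartite triple gives exactly one map, with
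underlying graph $K_{d,d}$ or $K_{d/2,d/2,d/2}$ respectively. The only regular Cayley
maps with $|\kr(\pi)|=2$ are the single edge on $\Z_2$ and the octahedron on $D_3$.
\end{cor}

For larger kernels we give no list, but the groups remain close to cyclic.

\begin{thm}\label{general}
There is a function $f$ such that every group having a skew-morphism with kernel of
order $k$ contains a cyclic subgroup of index at most $f(k)$.
\end{thm}

As in \cite{KK16}, we argue by induction on quotients. The main tools are Lucchini's
theorem and the action of $A$ on the cosets of $G$; both were applied to
skew-morphisms in \cite{BCV22}, and the former already in \cite{CJT16}. The groups
$P(e;l,\delta)$ are those of Du, Jones, Kwak, Nedela and \v Skoviera \cite{DJKNS}, and
the regular embeddings of $K_{d,d}$, without a Cayley structure, were classified by
Jones \cite{J10}. We use neither these classifications nor the dihedral ones, and no
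computer calculations. The classification of finite simple groups enters through
Theorem~\ref{jones}.

\section{Preliminaries}

This section fixes notation and states the results that we quote.

\paragraph{2.1 Skew-morphisms and triples.}
A skew-morphism $\psi$ of $G$ gives the triple $(G\gen\psi,G,\psi)$, where $G$ acts on
itself by left multiplication. Conversely, a triple defines a skew-morphism by
$yg=\psi(g)y^{\pi(g)}$; see \cite{CJT16}. Hence $\kr(\pi)=G\cap G^y$. As $A=GY$, every
conjugate of $G$ has the form $G^{y^i}$, so \emph{replacing $G$ by a conjugate gives an
equivalent triple}. Also, $G$ meets every conjugate of $Y$ trivially.

We let $A$ act on the set $\Omega$ of cosets $Gy^i$, identified with $\Z_d$. Then $Y$
is regular, $G$ is the stabilizer of $0$, and $K$ is the pointwise stabilizer of
$\{0,1\}$. Call $M\trianglelefteq A$ \emph{factorized} if $M=(M\cap G)(M\cap Y)$. The
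images of $G$ and $Y$ in $A/M$ then meet trivially. If the image of $Y$ is core-free,
we get the \emph{quotient triple} $\T/M$. Bars will refer to the quotient under
consideration.

\paragraph{2.2 Regular Cayley maps.}
By \cite[Section~3]{KK16}, the regular Cayley maps associated with a triple correspond
to the double cosets $YxY=Yx^{-1}Y$ with $A=\gen{y,x}$; the generating set is
$X=G\cap YxY$. If $A=\gen{y,x}$, then $Y\cap Y^x$ is normalized by $x$ and $y$, so
\begin{equation}\label{eq:disjoint}
Y\cap Y^x=1\quad\text{and}\quad|YxY|=d^2.
\end{equation}
If moreover $x^{-1}=y_1xy_2$ with $y_1,y_2\in Y$, then $t=xy_2$ satisfies
$t^2=y_1^{-1}y_2\in Y\cap Y^t=1$. So, for $A\ne1$, the maps correspond to the double
cosets $YtY$ where $t$ is an involution with $A=\gen{y,t}$. We call such a $t$ a
\emph{generating involution}.

\paragraph{2.3 Results from group theory.}

\begin{thm}[Lucchini \cite{L98}]\label{luc}
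If $Y$ is a core-free cyclic subgroup of a group $A\ne1$, then $|Y|<|A:Y|$.
\end{thm}

\begin{thm}[Jones \cite{J02}]\label{jones}
A primitive group $H$ of degree $\ell$ which contains an $\ell$-cycle is either a
subgroup of $\AGL(1,\ell)$ with $\ell$ prime, or one of the following: $\Sy_\ell$ with
$\ell\ge4$; $\Al_\ell$ with $\ell\ge5$ odd; $\PGL(s,q)\le H\le\mathrm{P\Gamma L}(s,q)$
with $\ell=(q^s-1)/(q-1)\ge5$; $\PSL(2,11)$ or $M_{11}$ with $\ell=11$; $M_{23}$ with
$\ell=23$.
\end{thm}

There are four central extensions of $\Sy_4$ by $\Z_2$. The $4$-cycles lift to elements
of order $4$ exactly in $\Sy_4\times\Z_2$ and $\Al_4\rtimes\Z_4$. The transpositions
lift to involutions exactly in $\Sy_4\times\Z_2$ and $\GL(2,3)$.

\begin{lem}\label{meta}
Let $Q$ be a $p$-group.
\begin{enumerate}[(1)]
\item Let $p$ be odd. If $Q$ is a product of two cyclic subgroups, or if the $p$th
powers generate a subgroup of index at most $p^2$, then $Q$ is metacyclic. If $Q$ is
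metacyclic, two non-trivial subgroups with trivial intersection are both cyclic.
\item Let $p=2$. A two-generator normal subgroup of $Q$ contained in $\Phi(Q)$ is
metacyclic. If $Q$ is metacyclic, two non-trivial subgroups of $\Phi(Q)$ with trivial
intersection are each cyclic or generalized quaternion.
\item Let $p$ be odd and let $Q=\gen{g,h}$ be metacyclic, with $g\ne1$. If an
automorphism $t$ fixes $g$ and inverts $h$, then $Q=\gen h\rtimes\gen g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): For the first assertion see \cite[III.11.4, III.11.5]{H67}. The second holds
because the elements of order dividing $p$ form a subgroup of order at most $p^2$.

(2): The first assertion is \cite[Theorem~44.12]{B08}. Let $Q=\gen{g,h}$ with $\gen h$
normal. The involutions of $\Phi(Q)=\gen{g^2,h^2}$ lie in a subgroup in which
$\gen{h^2}$ has index at most $2$. As $\Phi(Q)$ acts on $\gen h$ by powers congruent to
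$1$ modulo $8$, that subgroup is abelian or modular. So the involutions generate a
group of order at most $4$, and each of our two subgroups has just one involution.

(3): The group $Q'$ is cyclic, and $t$ inverts $Q'/[Q',Q]$, so it inverts $Q'$. Thus $t$
has no non-trivial fixed point in the normal subgroup $N=\gen hQ'$, and
$Q=N\rtimes\gen g$. By (1), $N$ is cyclic. Then $Q'\le\Phi(N)$, so $N=\gen h$.
\end{proof}

\section{Quotients of triples}

In this section $\T=(A,G,y)$ is any triple, with no restriction on $k$.

\begin{lem}\label{basic}
\begin{enumerate}[(1)]
\item If $d>1$, then $n\le k(d-1)$. If $n>1$, then $k\ge2$.
\item Suppose that $Z\le Y$ has prime order $p$ and that its normal closure $W$ is
elementary abelian. Then $|W|\ge p^2$, and $YW/W$ is core-free in $A/W$.
\item Every $M\trianglelefteq A$ satisfies $|M|\ge|M\cap Y|^2$.
\item If $M$ is factorized and $\bar k=|\bar G\cap\bar G^{\bar y}|$ in $A/M$, then
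\begin{equation}\label{eq:mono}
k\ \ge\ \bar k\,\frac{|M|}{|M\cap Y|^2}\ \ge\ \bar k.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1): If $d>1$, the $G$-orbit of $1\in\Omega$ has length $n/k$ and avoids $0$. The second
assertion follows from Theorem~\ref{luc}, as in \cite{CJT16}.

(2): Since $Z$ is not normal, $|W|\ge p^2$. Let $L/W$ be the core of $YW/W$, so that
$L=W(L\cap Y)$. The subgroup $C_W(L\cap Y)=C_W(L)$ is normal in $A$ and contains $Z$, so
it equals $W$. Thus $L$ is abelian. Its $p$th powers form a normal subgroup of $A$
inside $Y$, so they are trivial, and $L=W$.

(3): Neither (2) nor (3) involves $G$, so we may use induction on $|A|$ over all pairs
$(A,Y)$. If $M\cap Y$ is core-free in $M$, apply Theorem~\ref{luc}. Otherwise some
$Z\le Y$ of prime order $p$ is normal in $M$. So are its conjugates, which therefore
generate an elementary abelian group $W\le M$. By (2) and induction,
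$|M|\ge p^2|M/W|\ge p^2(|M\cap Y|/p)^2$.

(4): The $M$-orbits $\Delta_0\ni0$ and $\Delta_1\ni1$ have length $|M\cap Y|$. The
subgroup preserving each of them has order $\bar k|M|$. It acts on
$\Delta_0\times\Delta_1$, and $K$ is the stabilizer of $(0,1)$. This gives the first
inequality, and (3) gives the second.
\end{proof}

\begin{lem}\label{red}
Let $n>1$. There is a factorized normal subgroup $L\ne1$ such that $\T/L$ is a triple
and, with $Z=L\cap Y$, one of the following holds.
\begin{enumerate}[(a)]
\item $Z$ has prime order $p$, and $L$ is its normal closure and is elementary abelian.
Either $L\cap G$ is a minimal normal subgroup of $A$, or $G$ is core-free and $p$ is odd.
\item $L=N\rtimes Z$, where $N\le G$ is minimal normal in $A$ and $C_Z(N)=1$.
\item $G$ is core-free and $L=MZ$, where $M$ is the kernel of $A$ on a system of blocks
of size $\ell\le d$ in $\Omega$. The group $M$ is factorized, has trivial centre, and
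induces on a block $\Delta$ a group $M^\Delta$ from Theorem~\ref{jones} other than a
subgroup of $\AGL(1,\ell)$. Moreover $C_Z(M)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $G$ contains a minimal normal subgroup $N$ of $A$. Let $L/N$ be the core of
$YN/N$, so $L=N\rtimes Z$. If $Z_0=C_Z(N)$ is trivial, then (b) holds. Let $Z_0\ne1$. If
$N$ were non-abelian, the normal subgroup $C_L(N)$ would embed in $L/N$. It would be
cyclic, and $Z_0$ would be normal in $A$. So $N$ is an elementary abelian $p$-group and
$C_L(N)=N\times Z_0$. Taking $p$th powers shows that $|Z_0|=p$. By the minimality of
$N$, the normal closure of $Z_0$ is $N\times Z_0$. This group satisfies (a), by
Lemma~\ref{basic}(2).

Now let $G$ be core-free, so that $A$ is faithful on $\Omega$. Choose a block $\Delta$ of
least size $\ell>1$, and let $M$ be the kernel of $A$ on its translates. These are the
orbits of the subgroup $Y_\ell\le Y$ of order $\ell$. So $M\cap Y=Y_\ell$, and $M$ is
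factorized. The stabilizer of $\Delta$ acts primitively on $\Delta$.

If it acts as a subgroup of $\AGL(1,\ell)$ with $\ell$ prime, the normal closure of
$Y_\ell$ acts by translations on each block. It is therefore elementary abelian and
factorized. If $\ell=2$, then $Y_\ell$ is central, which is excluded. So (a) holds.

Otherwise the normal subgroup $M^\Delta$, which contains an $\ell$-cycle, is again one
of the remaining groups of Theorem~\ref{jones}. Being a subdirect product of copies of
$M^\Delta$, the group $M$ has trivial centre. Let $L/M$ be the core of $YM/M$. Then
$C_L(M)$ is cyclic and normal in $A$, so $C_Z(M)=1$ and (c) holds.
\end{proof}

A \emph{plane} of $\T$ is a factorized normal subgroup $L\cong\Z_p^2$, $p$ prime, which
is the normal closure of $Z=L\cap Y$. By Lemma~\ref{basic}(2), $\T/L$ is then a triple;
we call $\T$ a \emph{planar extension} of it. The plane is \emph{reducible} if
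$L\cap G\trianglelefteq A$, and \emph{irreducible} otherwise. For a reducible plane,
$L\cap G\le K$, so $p$ divides $k$, and $K/(L\cap G)$ embeds in $\bar K$. We call a triple
\emph{even} if $y$ lies in a subgroup of index $2$ in $A$.

\begin{lem}\label{irr}
Let $L\cong\Z_p^2$ be an irreducible plane, let $H\le\GL(2,p)$ be the group induced by
$A$ on $L$, and let $\eta\in H$ be induced by $y$. Then $H$ is irreducible,
$p\nmid|H|$, and $k=\bar k$. In a suitable basis $\eta=\mathrm{diag}(1,\zeta)$, where
$\zeta$ has order $r$ with $2\le r\le k$. If $r=2$, then $\bar G$ lies in a subgroup of
index $2$ in $\bar A$. If $r\ge3$, then $H$ is monomial in this basis and contains
$\mathrm{diag}(\zeta,1)$, and $\T/L$ is even.
\end{lem}

\begin{proof}
The line $L_0=L\cap G$ is $G$-invariant, so its $H$-orbit $\mathcal O$ is a non-trivial
$\gen\eta$-orbit. Thus $K\cap L=L_0\cap L_0^y=1$, so $k\le\bar k$, and \eqref{eq:mono}
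gives equality.

The element $\eta$ fixes $Z$ pointwise. If it were a transvection, $\mathcal O$ would
consist of all lines other than $Z$, and $Z$ would be normal in $A$. So
$\eta=\mathrm{diag}(1,\zeta)$, with eigenlines $Z$ and $Z'$, and $|\mathcal O|=r$ with
$1<r<p$. An element of order $p$ has orbits of lengths $1$ and $p$ on lines, so
$p\nmid|H|$. If $H$ were reducible, Maschke's theorem would make both $Z$ and $Z'$
invariant. The image $H_0$ of $G$ is the stabilizer of $L_0$, since $H=H_0\gen\eta$, and
it has index $r$. This settles the case $r=2$.

Let $r\ge3$, let $S$ be the group of scalars in $H$, and put $s=|H_0:S|$. The group $H_0$
is diagonalizable, and $H_0/S$ is semiregular on the lines other than $L_0$ and one
further line. Its action on $\mathcal O$ gives $s<r$. The stabilizer of $Z$ contains
$S\times\gen\eta$, so the orbit of $Z$ has length at most $s$. This orbit is
$\eta$-invariant, so it is $\{Z,Z'\}$. Hence $H$ is monomial and $\T/L$ is even. Also $H$
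contains $\mathrm{diag}(\zeta,1)$, a conjugate of $\eta$, so $|S|\ge r$. Finally,
$M=C_A(L)$ is factorized, because $M\cap Y=\gen{y^r}$ and $|A:GM|=r$. So \eqref{eq:mono}
gives $k\ge|H_0\cap H_0^\eta|\ge|S|\ge r$.
\end{proof}

\begin{lem}\label{lift}
If $L$ is a plane and $\T/L$ has a generating involution, then so does $\T$.
\end{lem}

\begin{proof}
Let $x$ be a preimage of the involution. Since $A=\gen{y,x}L$ and $Z$ is not normal,
$Z^x\ne Z$. Hence $L=ZZ^x$ and $A=\gen{y,x}$. By \eqref{eq:disjoint},
$|YxY|=|L|\,|\bar Y\bar x\bar Y|$. So $YxY$ is the full preimage of $\bar Y\bar x\bar Y$,
and is closed under inversion. Now apply 2.2.
\end{proof}

\section{The bipartite and tripartite triples}

We first verify the two constructions, and then characterize them in terms of planar
extensions.

\begin{lem}\label{exist}
The bipartite and tripartite triples are triples, they have generating involutions, and
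their kernels have the orders stated in Theorem~\ref{main}.
\end{lem}

\begin{proof}
Assume first that $m=1$. In each bipartite case we shall have
$\gen a\cap\gen b=1$, which makes $\gen a$ core-free.

In (B1) we allow any $\rho\equiv1\pmod3$ for later use. We have
$a^i=g^ih^{1+\rho+\dots+\rho^{i-1}}$, and the exponent of $h$ has the same $3$-adic
valuation as $i$. So $a$ has order $3^e$, and $\gen a$ meets $G_0$ and $\gen b$ trivially.
The only involution $t$ of $G_0$ does not commute with $a$. The kernel is therefore
$\gen g\cap\gen g^h=C_{\gen g}(h)$, and its order is $\gcd(\rho-1,3^e)$.

For $P=P(e;l,\delta)$ as in (B3) or (B4), write $d=2^e$, $\alpha=a^2$, $\beta=b^2$ and
$P_1=\gen{\alpha,\beta}$. Clearly $|P|\le d^2$. To see that equality holds, start with
$\gen\alpha\times\gen\beta\cong\Z_{d/2}^2$ and adjoin $a$ with $a^2=\alpha$ and
$\beta^a=\beta^{-1}c^l$. The assignment $a\mapsto\beta^{-1}a^{-1}c^\delta$,
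$\beta\mapsto\beta$ is an automorphism of the resulting group. It sends $\alpha$ to
$\alpha^{-1}c^l$, and its square is conjugation by $\beta$. So we may adjoin $b$ inducing
it, with $b^2=\beta$, and all the relations hold. The element $c$ is central, and
interchanging $a$ and $b$ preserves the relations.

In (B2) and (B3), the subgroup $G_+=\gen{ab,a^2b^2}$ is normal of order $|a|$. The quotient
$A_0/G_+$ is dihedral, and $G_0/G_+$ is generated by a reflection. The kernel is $G_0$ if
$|a|=2$, and $G_+$ if $|a|=4$.

In (B4), modulo $\gen c$, the element $ab$ inverts $P_1$, and
$ba\equiv ab\alpha\beta^{-1}$. So, for $g=t\alpha^i$ and $w=ab\alpha^{2s}$,
\begin{equation}\label{eq:gw}
g^2=(\alpha\beta)^i,\qquad w^2\in\gen c,\qquad
w^{-1}w^g\in\alpha^{2i+1-2s}\beta^{2s-1}\gen c.
\end{equation}
Take $i=-1$ and $2s=\varepsilon d/4$. Then $G_0/\gen{\alpha\beta}$ is a four-group, so
$|G_0|=2d$ and $G_0\cap\gen a=1$. The kernel $K$ meets $P_1$ in
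$\gen{\alpha\beta}\cap\gen{\alpha\beta^{-1}}=\gen c$. Factoring out
$\gen{\alpha^2,\beta^2}$ gives a triple equivalent to one in (B3), whose kernel is $G_+$.
Hence $|K:K\cap P_1|\le2$, and $k=4$ by \eqref{eq:mono}.

In the tripartite case we allow any $\nu$ in the maximal ideal. Then $G(\nu)$ is a regular
subgroup of $\AGL(1,R)$, and $\gen{y_0}$ is the stabilizer of $0$. Conjugation by $y_0$
multiplies the constant term of an affine map by $\gamma^{\pm1}$. Since $\gamma-1$ is a
unit, the kernel corresponds to $\{\beta:\nu\beta=0\}$. It has order $3$ exactly when
$\nu$ generates the maximal ideal. A generating involution is $t:z\mapsto1-z$.

Now let $m$ be arbitrary, and write $y_0=a$ in the bipartite case. There $A_0$ acts on $V$
through its quotient $\Z_r\wr\Z_2$. The group $G_0\cap P$ acts by scalars, and $ta^j$ sends
$(1,\lambda)$ to $(\lambda,u^j)=\lambda(1,\lambda)$. So in both constructions the specified
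cyclic subgroup $W\le V$ is $G_0$-invariant. Also $y_0$ fixes $v$, and
$$
V=\gen v\oplus W=\gen v\oplus\gen{v^t}=W\oplus W^{y_0}.
$$
The first two decompositions show that we have a triple with generating involution $t$.
The third shows that $K\cap V=1$. By \eqref{eq:mono}, $k$ is the same as for $m=1$.
\end{proof}

Put $\T_2=(\Z_2,\Z_2,1)$ and $\T_3=(\Sy_3,\Al_3,(1\,2))$. A \emph{tower} over $\T_i$ is a
triple obtained from $\T_i$ by a possibly empty sequence of planar extensions.

For the rest of this section, $\T\ne\T_2$ is a tower over $\T_2$ or $\T_3$ with $k\le4$. By
Lemma~\ref{lift} it has a generating involution $t$. Let $P$ be the kernel of the map from
$A$ onto $\Z_2$ or $\Sy_3$, and let $x=y$ or $x=y^2$ respectively. The planes are the factors
of an $A$-invariant series of $P$. So $|P|=|x|^2$, and $P=\gen x\gen{x^t}$ by
\eqref{eq:disjoint}.

\begin{lem}\label{tower}
We have $k\in\{3,4\}$, and all members of the tower other than $\T_2$ have the same $k$. Let
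$q$ be the prime dividing $k$.
\begin{enumerate}[(1)]
\item The reducible planes are $q$-groups, and the irreducible ones have order coprime to $2q$.
\item Over $\T_3$, the group $A$ acts on an irreducible plane as $A/P\cong\Sy_3$. Over $\T_2$,
the elements $y,y^t$ act on it as $\mathrm{diag}(1,\zeta)$, $\mathrm{diag}(\zeta,1)$, where
$\zeta\ne1=\zeta^k$.
\item Let $v$ be the $q'$-part of $x$. Then $O=\gen v\times\gen{v^t}$ is a normal Hall
subgroup of $A$, and $\T/O$ is a tower with the same $k$, all of whose planes are reducible.
\end{enumerate}
\end{lem}

\begin{proof}
The triple $\T_3$ has $k=3$. In a planar extension of $\T_2$, the element $y$ lies in the
plane, which is therefore reducible. So $p\mid k$ and $2p\le k(p-1)$, giving $(p,k)=(2,4)$ or
$(3,3)$. By \eqref{eq:mono}, $k$ does not decrease in an extension. Nor can it rise from $3$
to $4$: the plane would be reducible with $p=2$, and a group of order $2$ would embed in
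$\bar K$. So $k$ is constant, and the reducible planes are $q$-groups.

Consider an irreducible plane, with $H,\eta,r$ as in Lemma~\ref{irr}. It has odd order, so
$|P|$ is odd if $q=3$. The group $H$ is non-abelian, since it does not preserve the fixed
line of $\eta$. A tower over $\T_3$ is not even, so in that case $r=2$, the group $P$ acts
trivially, and $H\cong\Sy_3$. Over $\T_2$ with $k=3$, we have $r=3$ because $d$ is odd. Over
$\T_2$ with $k=4$, we have $r\ne3$, because $A$ has no chief factor of order $3$ and so $H$
has no scalar of order $3$. If $r\ge3$, then $t$ interchanges the eigenlines of $\eta$. If
$r=2$ over $\T_2$, the image of $P$ has order at most $4$, so $H\cong D_4$ and $y^t$ acts as
$-\eta$. This proves (2). As $p\nmid|H|$, it also completes (1).

It follows that the $q'$-elements of $P$ centralize all the planes. The subgroup of $P$
centralizing all the planes is nilpotent. So these elements form a nilpotent normal Hall
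subgroup $O$ of $A$, and $O=\gen v\gen{v^t}$ by orders. The $A$-invariant section $O'/[O',O]$
is cyclic, whereas the chief factors of $A$ inside $O$ are irreducible planes. Hence $O'=1$.
The reducible planes map isomorphically to sections of $A/O$, and each remains the normal
closure of its intersection with the image of $Y$. They exhibit $\T/O$ as a tower. Its kernel
has order $k$ by the first paragraph.
\end{proof}

In the next three lemmas \emph{all planes are reducible}, and $e$ denotes their number.

\begin{lem}\label{b3}
If $\T$ is a tower over $\T_2$ with $k=3$, then it is equivalent to a triple $(A_0,G_0,a)$ in (B1).
\end{lem}

\begin{proof}
The group $P$ is metacyclic, of order $3^{2e}$ and exponent $3^e$. After conjugating $G$ we
may assume that $t\in G$. Let $h\in P$ be the square root of $(y^t)^{-1}y$, and let
$g=yh^{-1}$. Then $t$ inverts $h$ and fixes $g$, and $P=\gen{g,h}$ is not cyclic. By
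Lemma~\ref{meta}(3), $P=\gen h\rtimes\gen g$. Both factors have order $3^e$, and $h^g=h^\rho$
with $\rho\equiv1\pmod3$.

By Lemma~\ref{meta}(1), $G\cap P$ is cyclic. So $t$ inverts it or centralizes it, and
accordingly it is $\gen h$ or $\gen g$. In the first case $G$ is normal and $k=n$ is even. So
$G=\gen{g,t}$, and the proof of Lemma~\ref{exist} gives $\gcd(\rho-1,3^e)=3$.
\end{proof}

\begin{lem}\label{t3}
If $\T$ is a tower over $\T_3$, then it is equivalent to a tripartite triple with $m=1$.
\end{lem}

\begin{proof}
We may assume that $e\ge1$. Let $Q$ be the Sylow $3$-subgroup of $A$, let $s$ be the
involution in $Y$, and let $h=st$. Then $Q=\gen{x,h}$, and $s$ fixes $x$ and inverts $h$. Also
$|G|=3^{e+1}$, $|Q|=3^{2e+1}$ and $k=3$, so $Q=GG^y$.

Suppose that $G$ is cyclic. By Lemma~\ref{meta}, $Q=\gen h\rtimes\gen x$. The group $Y$ acts
faithfully on $\gen h$, so $A=\AGL(1,\Z_{3^{e+1}})$. The regular subgroup $G$ contains a map
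$z\mapsto(1+\nu)z+1$ with $3\mid\nu$. This map is non-trivial modulo $3$, so it generates $G$.
Thus $G=G(\nu)$, and $k=3$ forces $\nu$ to generate the maximal ideal.

Suppose that $G$ is not cyclic and $e=1$. The group $Q$ is generated by elements of order $3$,
and it is non-abelian because $x$ is not central in $A$. So it is the non-abelian group of
order $27$ and exponent $3$. The subgroup $R=\gen{h,[x,h]}\cong\Z_3^2$ is normal and inverted
by $s$. Thus $A=R\rtimes Y\cong\AGL(1,\Z_3[\xi]/(\xi^2))$. The four subgroups of order $9$ are
$R$, $P$ and $G(\pm\xi)$. As $G$ is not normal, it is one of the last two.

Finally, suppose that $G$ is not cyclic and $e\ge2$. By Lemma~\ref{meta}(1), $G\cap P$ is
cyclic. The image of $G$ in the member of the tower with one plane is therefore
$G/\Phi(G\cap P)$, which is not cyclic. So we may assume that $e=2$. Let $L$ be the bottom
plane and let $N=L\cap G$. Then $G/N\cong\Z_3^2$, the subgroup $N$ is central in $Q$, and $L/N$
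is central in $Q/N$. Take $g\in G\setminus P$ and put $w=[x,g]$. By the case $e=1$, we have
$w\in(G\cap P)L$ and $w\notin L$. The first fact gives $w^g=wz$ with $z\in N$. The second gives
$w^3\ne1$, because $L$ contains all elements of order $3$ of the metacyclic group $P$. But
$g^3\in N$, so
$$
x=x^{g^3}=x\,w\,w^g\,w^{g^2}=xw^3z^3=xw^3,
$$
a contradiction.
\end{proof}

\begin{lem}\label{b4}
If $\T$ is a tower over $\T_2$ with $k=4$, then it is equivalent to a triple $(A_0,G_0,a)$ in
(B2), (B3) or (B4).
\end{lem}

\begin{proof}
Put $a=y$, $b=y^t$ and $c=a^{d/2}b^{d/2}$, where $d=2^e$. The planes are $P_i/P_{i+1}$, where
$P_i=\gen{a^{2^i}}\gen{b^{2^i}}$. The element $y$ fixes two lines of each plane, so $P$
centralizes each plane. The only non-trivial element of $P_i/P_{i+1}$ fixed by $t$ is the coset
of $a^{2^i}b^{2^i}$. In particular $c\in G$. Put $G_+=G\cap P$. As $A=GY$, we have
$G=\gen{G_+,ta^j}$ for some $j$.

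\medskip\noindent{\bf Step 1.} {\it The cases $e\le2$.}
If $e=1$, we have (B2) with $r=2$. Let $e=2$. The commutator $[a,b]\in P_1$ is fixed by $t$, so
it is $1$ or $c$. Thus $P$ is $\Z_4^2$ or $P(2;0,0)$. The group $G_+$ is $\gen{ab,c}$ or
$\gen{ab^{-1},c}$, and both are normal in $A$. In the second case $A/G_+$ is abelian and $k=8$.
So $G_+=\gen{ab,c}$. Conjugating $G$ by $a$ changes $j$ by $2$, and we obtain (B2) or (B3).

\medskip\noindent{\bf Step 2.} {\it If $e\ge3$, then $P=P(e;l,\delta)$.}
Suppose that $P/P_2$ is abelian, and pass to the case $e=3$. Then $[a,b]\in\gen c$, so $G_+$ is
normal in $P$ and $k\ge|G_+|=8$. Hence $P/P_2=P(2;0,0)$, and the squares of $\tau=ab$ and
$\sigma=ab^{-1}$ lie in $P_2$. Note that $(\tau^2)^t=(\tau^2)^a$ and $(\sigma^2)^t=\sigma^{-2}$.
So if these squares lie in $P_i$, their images in $P_i/P_{i+1}$ are fixed by $t$. From
$bab=a^{-1}\tau^2$ and $ba^{-1}b=\sigma^{-2}a$ we also get
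\begin{equation}\label{eq:id}
(b^2)^a\,b^2=(\sigma^{-2})^a(\tau^2)^b.
\end{equation}

We claim that $\tau^2,\sigma^2\in P_{e-1}$. If not, pass to a quotient in which both lie in
$P_{e-2}$ but not both in $P_{e-1}$; then $e\ge4$. Squares of elements of $P$ centralize
$P_{e-2}$, so $P_{e-2}\cong\Z_4^2$ is central in $P_1$. Put $c_1=a^{d/4}b^{d/4}$. The subgroup
$\gen{c_1}P_{e-1}$ is normal and contains $\tau^2$ and $\sigma^2$. By \eqref{eq:id},
$(b^2)^a\in b^{-2}\gen{c_1}P_{e-1}$. Raise this to the even power $d/8$, and then apply $t$. For
some $\kappa$ we obtain
$$
(b^{d/4})^a=b^{-d/4}c^\kappa,\qquad(a^{d/4})^b=a^{-d/4}c^\kappa.
$$
Hence $\tau$ and $\sigma$ invert every element of $c_1P_{e-1}$, and these elements have order
$4$. But one of them is $\tau^2$ or $\sigma^2$. This contradiction proves the claim.

Thus $\tau^2,\sigma^2\in\gen c$. By \eqref{eq:id}, $(b^2)^a=b^{-2}c^l$ for some $l$. This implies
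that $[a^2,b^2]=1$, and applying $t$ gives the remaining relation of $P(e;l,\delta)$. The orders
agree, so $P=P(e;l,\delta)$.

\medskip\noindent{\bf Step 3.} {\it The subgroup $G$ for $e\ge3$.}
Put $\alpha=a^2$ and $\beta=b^2$. The group $G\cap P_1$ complements both $\gen\alpha$ and
$\gen\beta$ in $P_1$, so it is $\gen{\alpha\beta^\mu}$ with $\mu$ odd. Conjugating $G$ by $a$
replaces $\mu$ by $-\mu$, so assume that $\mu\equiv1\pmod4$. Let $g=ta^j\in G$. If $j$ is odd, then
$(\alpha\beta^\mu)^g\in\alpha^\mu\beta^{-1}\gen c$. This forces $\mu^2\equiv-1\pmod{d/2}$, which is
impossible. So $g=t\alpha^i$.

By Step 1 applied to $A/P_2$, the group $G$ contains an element $w=ab\alpha^{2s}$. Now
\eqref{eq:gw} gives
\begin{equation}\label{eq:cong}
\mu(2i+1-2s)\equiv2s-1\pmod{d/2}.
\end{equation}
Reduction modulo $4$ shows that $i$ is odd. As $g^2=(\alpha\beta)^i$, we can take $\mu=1$.
Conjugating $G$ by $\alpha$ now replaces $i$ by $i+2$, so we may assume that $i=-1$. Then
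\eqref{eq:cong} says that $\alpha^{4s}=1$. Thus $\alpha^{2s}=a^{\varepsilon d/2}$, and we have (B4).
\end{proof}

\begin{thm}\label{towers}
Let $\T\ne\T_2$ be a tower with $k\le4$. Then $\T$ is equivalent to a bipartite triple if it lies
over $\T_2$, and to a tripartite triple if it lies over $\T_3$.
\end{thm}

\begin{proof}
Let $O\cong\Z_m^2$ be as in Lemma~\ref{tower}. Write $y=vy_0$, where $v$ generates $Y\cap O$ and
$y_0\in Y$ has order coprime to $m$. By the Schur--Zassenhaus theorem, $O$ has a complement $A_0$
containing $y_0$. After conjugating $G$ we have $G=W\rtimes G_0$, with $W=G\cap O$ and $G_0\le A_0$.
Here $W$ is a complement to $\gen v$ in $O$, so it is cyclic of order $m$. The triple $(A_0,G_0,y_0)$
is equivalent to $\T/O$, and is given by Lemmas~\ref{b3}--\ref{b4}. For a Sylow $p$-subgroup $O_p$ of
$O$, the module $O_p/\Phi(O_p)$ is isomorphic to an irreducible plane. By coprimeness, $A_0$ has the
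same kernel on it as on $O_p$.

Over $\T_2$, take $a=y_0$, $t$ and $b$ in $A_0$ as in (B1)--(B4). By Lemma~\ref{tower}(2), $a$ and $b$
induce commuting automorphisms of $O$. Their fixed subgroups are $\gen v$ and $\gen{v^t}$, and
$O=\gen v\times\gen{v^t}$. So in the basis $v,v^t$ the element $a$ acts as $\mathrm{diag}(1,u)$, with
$u-1$ a unit and $u^k=1$. If $|a|=2$, then $u^2=1$. In (B3) and (B4), the relation $(ab)^2=c^\delta$
gives $u^2=1$ as well. So $u^r=1$ in all cases. Write $W=\gen{(\lambda',1)}$. Invariance under $ta^j$
gives $u^j\lambda'^2=1$. Hence $W=\gen{(1,\lambda)}$ with $\lambda^2=u^j$.

Over $\T_3$, the group $A_0$ acts on $O$ through $\AGL(1,3)$, and $z\mapsto z+1$ acts without
non-trivial fixed points. It lies in the image of $G_0$, so it acts on $W=\gen w$ as some $\omega$ with
$\omega^2+\omega+1=0$. It acts on $w^{y_0}$ as $\omega^{-1}$. So $w,w^{y_0}$ is a basis of $O$. Since
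$y_0$ fixes $v$, we can choose the generator $w$ so that $v=(1,1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with the cases not covered by Lemma~\ref{exist}.

\begin{lem}\label{spor}
Cases (4)--(9) of Theorem~\ref{main} describe triples with the stated values of $k$. They have the
following properties.
\begin{enumerate}[(1)]
\item All have a generating involution, except the one with $A=\Al_4\rtimes\Z_4$.
\item The even ones are $\Sy_4$ in case (5), $\Sy_4\times\Z_2$ in case (6), and those in case (7).
\item If $G$ lies in a subgroup of index $2$ in $A$, then we are in case (9) with $(A_1,G_1,y_1)$ tripartite.
\end{enumerate}
\end{lem}

\begin{proof}
Cases (4)--(6) are immediate. In case (7), neither $\gen z$ nor $\gen{y^2}$ is normal. For any
homomorphism $\theta:D\to\gen z$ we have
\begin{equation}\label{eq:k7}
K/\gen c\cong\{x\in\Kl:\theta(x)=\theta(yxy^{-1})\}.
\end{equation}
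This has order $2$ if $\theta$ is non-trivial on $\Kl$, and order $4$ otherwise.

In case (8), $y$ has order $8$ in both factors, and $y^4$ is not central in the second. A subgroup
$\Sy_3$ of $\GL(2,3)$ is the stabilizer of a non-zero vector or covector. An element of order $8$ has no
eigenvector, and permutes the non-zero vectors, and the non-zero covectors, regularly. So we have a
triple, and $K$ is the kernel of $A\to\GL(2,3)$, which has order $4$.

In case (9), $Y=\gen{(1\,2\,3)}\times\gen{y_1}$ is core-free. With $K_1=G_1\cap G_1^{y_1}$,
\begin{equation}\label{eq:k9}
K/\Kl\cong\{g\in K_1:\theta(g)=\theta(y_1gy_1^{-1})\}.
\end{equation}
Here $\theta$ is injective on $K_1\cong\Z_3$, and we claim that $\theta(y_1gy_1^{-1})=\theta(g)^{-1}$. For
a tripartite triple this is seen in the quotient $\Sy_3$. For $\Al_5$, take $y_1=(0\,1\,2\,3\,4)$ and
$g=(2\,3\,4)$. Then $y_1gy_1^{-1}=(1\,2\,3)$, and $(1\,2\,3)(2\,3\,4)$ is an involution. So $K=\Kl$.

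(1): In cases (4) and (5) this is elementary; for $\PGL(2,5)\cong\Sy_5$ take $y=(1\,2)(3\,4\,5)$ and
$t=(1\,3)$. In $\Sy_4\times\Z_2$, take a transposition which generates $\Sy_4$ with the $4$-cycle, and let
$t$ and $y$ differ in the second coordinate. In $\Al_4\rtimes\Z_4$ every involution maps into $\Kl$, so
it generates a $2$-group with $y$. Case (7) is a planar extension of case (5), so Lemma~\ref{lift}
applies. In case (8), a generating transposition lifts to an involution, and the conjugates of $y^4$
generate the abelian kernel of $A\to\Sy_4$. In case (9), take $t=((1\,2)(3\,4),t_1)$ with $t_1$ a
generating involution of $A_1$. Then $\gen{y,t}$ projects onto both factors, and they have no common
non-trivial quotient.

(2): In all the other cases the image of $y$ generates $A/A'$.

(3): In all the other cases $GA'$ has odd index in $A$. For case (7) this uses the fact that $\theta$ is
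non-trivial on $\Kl$.
\end{proof}

\begin{lem}\label{ext}
Let $\T$ have $k\le4$ and a plane $L$ such that $\T/L$ is in one of cases (4)--(9). If $L$ is irreducible,
assume that $G$ is core-free. Then $\T$ is in case (7).
\end{lem}

\begin{proof}
Let $|L|=p^2$, $Z=L\cap Y$ and $L_0=L\cap G$.

\medskip\noindent{\bf Case 1.} {\it $L$ is irreducible.}
Apply Lemma~\ref{irr}. If $r\ge3$, then $\T/L$ is even, and $\bar A$ has a metabelian quotient of order
divisible by $18$ or $32$. The even triples in Lemma~\ref{spor}(2) have $|\bar A|=24$, $48$ or $96$. The
groups of order $96$ are not metabelian and have no normal subgroup of order $3$. So $r=2$, and $\T/L$ is
in case (9) by Lemma~\ref{spor}(3). The direct factor $\Al_4$ lies in the normal closure of $\bar y^2$, so
it centralizes $L$. The preimage of $\Kl$ is therefore $L\times N$, with $N\trianglelefteq A$ of order $4$.
As $N\le GL$ and $|GL:G|=p$ is odd, we get $N\le G$, a contradiction.

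\medskip\noindent{\bf Case 2.} {\it $L$ is reducible and $p=3$.}
Then $k=3$, so $\bar A$ is $\Al_5$ or $\Sy_4$ as in case (4). The perfect group $\Al_5$ would centralize $L$,
making $Z$ normal. So $\bar A=\Sy_4$. This is the normal closure of $\bar y$, so $A$ centralizes $L/L_0$. Let
$\Delta\subseteq\Omega$ be the $L$-orbit of $1$. Its stabilizer in $G$ has order $6$, and commutes on $\Delta$
with the regular group $Z$. An involution in this stabilizer therefore fixes $1$, contradicting $k=3$.

\medskip\noindent{\bf Case 3.} {\it $L$ is reducible and $p=2$.}
Now $C_A(L)$ has index $2$ and contains $y$. So $\T/L$ is one of the even triples in Lemma~\ref{spor}(2),
and $k=4$.

\medskip\noindent{\bf Subcase 3.1.} {\it $\bar A=\Sy_4$.}
Write $L_0=\gen c$ and $z=y^3$. The group $G/\gen c$ complements $L/\gen c$ in a Sylow $2$-subgroup of
$A/\gen c$. By Gasch\"utz's theorem, $A/\gen c\cong\gen z\times\Sy_4$. Let $E$ be the preimage of the second
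factor. Since $A$ acts on $L$ through the sign character, $z$ acts on $E$ as in case (7). For odd $x\in E$ we
have $(xz)^2=x^2c$. So, multiplying the odd elements of $E$ by $z$ if necessary, we may assume that
transpositions lift to involutions of $E$. Then $E$ is $\Sy_4\times\Z_2$ or $\GL(2,3)$. The group $G/\gen c$ is
the graph of a homomorphism $\theta:D\to\gen z$, and \eqref{eq:k7} gives case (7).

\medskip\noindent{\bf Subcase 3.2.} {\it $\bar A=\Sy_4\times\Z_2$.}
Let $F$ be the preimage of $\Kl\times1$. Then $L$ is central in $F$, so squaring is constant on each coset of
$L$ in $F$. An element of order $3$ centralizes $L$ and permutes the three non-trivial cosets. So all elements
of $F\setminus L$ have the same square, which is central in $A$. But $y^2\in F\setminus L$ and $y^4\ne1$, a
contradiction.

\medskip\noindent{\bf Subcase 3.3.} {\it $\T/L$ is in case (7).}
Then $n=32$ and $d=12$. Let $M$ be the kernel of $A\to\Sy_4$, and put $C=M\cap G$. So $|M|=16$ and $|C|=4$, and
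the $M$-orbits on $\Omega$ are the residue classes modulo $3$. The $G$-orbit of $1$ has length $8$, so it
consists of all non-multiples of $3$. The element $y^4$ has order $3$ and centralizes both planes in $M$, so it
centralizes $M$. Hence $C$ fixes the point $4$. Being normal in $G$, it also fixes $1$. Comparing the stabilizers
of $0$ and $1$ in $M$ gives $C=C^y$. So $C=K$ is normal in $A$.

Let $F$ be the preimage of $\Kl$. As $F\le A'M$, it centralizes $M/C\cong\Z_4$. Hence
$$
F/C=M/C\times(G\cap F)/C\cong\Z_4\times\Z_2^2.
$$
Any two four-subgroups of this group meet non-trivially. Applied to $(G\cap F)/C$ and its conjugate by $y$, this
gives $K>C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The listed triples have the stated kernels by Lemmas~\ref{exist} and~\ref{spor}. Conversely, we prove by induction
on $|A|$ that a triple with $n>1$ and $k\le4$ is a tower over $\T_2$ or $\T_3$, or belongs to case (1) or to one of
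cases (4)--(9). By Theorem~\ref{towers} this suffices.

Choose $L$ and $Z$ as in Lemma~\ref{red}. By \eqref{eq:mono}, $\bar k\le4$. If $\bar k=1$, then $L=A$. Otherwise the
induction hypothesis applies to $\T/L$. In particular, if $\bar k=2$, then $\T/L$ is $\T_2$ or the triple
$\T_4=(\Sy_4,\Sy_3,(1\,2\,3\,4))$. We go through the cases of Lemma~\ref{red}.

\medskip\noindent{\bf Case 1.} {\it (a) holds and $|L|=p^2$.}
Then $L$ is a plane, and $L\ne A$. Suppose that $\bar d=1$. Then $L$ is reducible, $p\mid k$ and
$p\bar n\le k(p-1)$. So $\bar n=2$ and $\T/L=\T_2$. In general, therefore, either $\T/L$ is a tower, and then so is
$\T$, or Lemma~\ref{ext} applies.

\medskip\noindent{\bf Case 2.} {\it (a) holds and $|L|>p^2$.}
Again $L\ne A$. So \eqref{eq:mono} gives $p=2$, $|L|=8$ and $\bar k=2$. The four-group $N=L\cap G$ is minimal normal,
so $3$ divides $|\bar A|$ and $\T/L=\T_4$. The conjugates of $y^4$ lie in $L\setminus N$ and generate $L$, and their
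number divides $|A:LY|=6$. So there are three of them, and the fourth element $c$ of $L\setminus N$ is central. Thus
$L=N\times\gen c$, and $A$ is the fibre product of $A/N$ and $A/\gen c$ over $\Sy_4$. The element $y$ has order $8$ in
both factors. Since $G/N\cong\Sy_3$, we get $A/N\cong\GL(2,3)$.

Let $F$ be the preimage of $\Kl$ in $A/\gen c$. It is a central extension of $\Kl$ by $N$, so $|F'|\le2$. An element of
order $3$ acts on $F$ without non-trivial fixed points, so $F$ is abelian. The squaring map $\Kl\to N$ is equivariant,
and is non-trivial on the image of $y^2$. So it is bijective, and $F\cong\Z_4^2$. By the Frattini argument, the
normalizer of a Sylow $3$-subgroup is a complement $\Sy_3$ to $F$. An involution $s$ in it acts non-trivially on $F/N$,
so it fixes an element of order $4$, of the form $ww^s$. The three $\Sy_3$-images of this element generate $F$, and
their product is $1$. Hence $F\cong\Z_4^3/\gen{(1,1,1)}$ as an $\Sy_3$-module. All automorphisms of $\Sy_4$ are inner, so
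the fibre product is unique. This is case (8).

\medskip\noindent{\bf Case 3.} {\it (b) holds.}
As $N\le K$, the group $N$ is $\Z_2$, $\Z_3$ or $\Z_2^2$. The group induced by $Z$ on $N$ is cyclic, and is normal in the
irreducible group induced by $A$. So $Z=1$, or $L\cong\Sy_3$, or $L\cong\Al_4$.

If $Z=1$, then $k=|N|\bar k$. So either $L=A$, or $|N|=2$ and $\T/L$ is $\T_2$ or $\T_4$. Since $d=\bar d$, we obtain case
(1) or, by 2.3, case (6).

If $L\cong\Sy_3$, then $k=3$, and $\bar k\le2$ by \eqref{eq:mono}. As $y^{\bar d}$ inverts $N$, the number $\bar d$ is odd.
So $\bar d=1$ and $d=2$. Now Lemma~\ref{basic}(1) gives $n=3$, and $\T=\T_3$.

Let $L\cong\Al_4$. Then $K=N$ and $\bar k\le3$. Also $3\nmid\bar d$, because $y^{\bar d}$ acts on $N$ with order $3$. If
$\bar d=1$, then $n\le8$. For $n=4$ we have $A=\Al_4$. For $n=8$, the subgroup $G$ is not normal, so $A/N\cong\Sy_3$ acts
faithfully on $N$ and $A\cong\Sy_4$. This is case (5).

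If $\bar d>1$, then $\T/L$ is $\T_4$, the triple with group $\Al_5$, or a tripartite triple with $R=\Z_3$. None of these is
even, so $A$ induces a group of order $3$ on $N$. Hence $A$ induces only inner automorphisms on $L$, and
$A\cong\Al_4\times\bar A$. We may write $y=((1\,2\,3),\bar y)$, and $G/N$ is the graph of a homomorphism
$\theta:\bar G\to\Al_4/\Kl$. Formula \eqref{eq:k9} applies, and $K=N$. So $g\mapsto\theta(g)\theta(\bar yg\bar y^{-1})^{-1}$
embeds $\bar K$ in $\Z_3$. Thus $\bar k=3$ and $\theta$ is onto. This is case (9).

\medskip\noindent{\bf Case 4.} {\it (c) holds.}
By \eqref{eq:mono}, $|M^\Delta|\le|M|\le4\ell^2$. By Theorem~\ref{jones}, $M^\Delta$ is one of the four groups in case (4).
For each of them $4\ell^2<3|M^\Delta|$. So the kernel of $M$ on $\Delta$ has order at most $2$; it is central in $M$ and
hence trivial. In each of the four groups, the subgroup generated by an $\ell$-cycle is self-centralizing in the automorphism
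group, which is $\Sy_4$, $\Sy_5$, $\Sy_5$ or $\PGL(2,7)$. Hence $Y=(M\cap Y)\times C_Y(M)$. It follows that $L=M$ and
$\gcd(\ell,\bar d)=1$.

If $\bar d=1$, then $A=M$ and we have case (4). Otherwise $\bar k\ge2$, and the inequality $\bar k|M|\le4\ell^2$ forces
$M\cong\Sy_4$ and $\bar k=2$. Then $\T/L=\T_4$, so $\bar d=\ell=4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maps}]
The first assertion follows from 2.2 and Lemmas~\ref{exist} and~\ref{spor}. Let $t$ be any generating involution of a bipartite
or tripartite triple. Consider the map from $A$ onto $\Z_2$ or $\Sy_3$, and let $B$ be the preimage of the image of $Y$. Then
$|A:B|$ is $2$ or $3$, and $|A\setminus B|=d^2$. By \eqref{eq:disjoint}, $YtY=A\setminus B$. So the map is unique, and its graph
is complete multipartite with $|A:B|$ parts. Finally, $k=2$ only for $\T_2$ and $\T_4$. In $\T_4$ the generating involutions are
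the four $Y$-conjugates of $(1\,2)$, and they give the octahedron.
\end{proof}

\begin{rem}
The two infinite families of \cite[Theorem~1.1]{KK16} are among the bipartite triples, and the maps of valency $3$ and $4$ listed
separately there belong to cases (5) and (6). Case (B3) with $j=0$ and $m=1$ gives a further dihedral map with kernel of order
$4$. In the notation of \cite{KK16} it is the map on $D_4$ with rotation $(b,a,a^2b,a^3)$. Thus family (4) of that theorem, stated
for $n\ge6$ in the arXiv version, should also include $n=4$.
\end{rem}

\section{Proof of Theorem~\ref{general}}

We return to arbitrary $k$. Here \emph{bounded} means bounded above by a function of $k$.

\begin{lem}\label{nil}
There is a positive integer $s$, depending only on $k$, such that the normal closure of $y^s$ in $A$ is nilpotent.
\end{lem}

\begin{proof}
Repeated use of Lemma~\ref{red} gives a series of normal subgroups of $A$. By \eqref{eq:mono}, all the quotient triples have kernels
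of order at most $k$. We claim that each factor $L$ is an irreducible plane or has bounded order.

In case (a), a reducible plane has $p\le k$. If $|L|>p^2$, then $p\le|L|/p^2\le k$ by \eqref{eq:mono}, so $|L|\le k^3$. In case (b),
$|N|\le k$ and $Z$ embeds in $\aut(N)$. In case (c), $|M^\Delta|\le|M|\le k\ell^2$. For the groups $M^\Delta$ allowed by
Theorem~\ref{jones}, the ratio $|M^\Delta|/\ell^2$ tends to infinity with $\ell$. So $\ell$ and $|M|$ are bounded, and $Z$ embeds in
$\aut(M)$. This proves the claim.

By Lemma~\ref{irr}, $y$ acts on an irreducible plane with order at most $k$. So there is $s=s(k)$ such that $y^s$ centralizes every
factor. The elements centralizing every factor form a nilpotent normal subgroup of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $U$ be the normal closure of $y^s$, and put $\kappa=ks^2$. By Lemma~\ref{basic}(1), $|A|\le kd^2\le\kappa|y^s|^2$. So
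$|A:U|\le\kappa$ by Lemma~\ref{basic}(3).

Fix a prime $p$ dividing $|y^s|$, and let $x$, of order $p^e$, be the $p$-part of $y^s$. Let $U_i$ be the normal closure of $x^{p^i}$ in
$A$. Then $U_0$ is the Sylow $p$-subgroup of $U$. The group $U_{i+1}$ is generated by $p$th powers of elements of $U_i$, so
$U_{i+1}\le\Phi(U_i)$. For $i<e$ the group $U_i$ is not cyclic, because $Y$ is core-free. Hence $|U_i:U_{i+1}|=p^2\delta_{p,i}$, where
$\delta_{p,i}\ge1$ is a power of $p$. Moreover,
\begin{equation}\label{eq:defect}
\prod_{p,i}\delta_{p,i}=|U|/|y^s|^2\le\kappa.
\end{equation}

For odd $p$, take the least $i\ge0$ such that $i=e$ or $\delta_{p,i}=1$, and put $W_p=U_i$. Each earlier index is at most the cube of the
corresponding $\delta$, so $|U_0:W_p|\le\prod_j\delta_{p,j}^3$. If $W_p\ne1$, then $W_p$ is metacyclic by Lemma~\ref{meta}(1), and it meets
$Y$ non-trivially. By the same lemma, $G\cap W_p$ is cyclic.

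For $p=2$, take the least $i\ge1$ such that $i=e$ or $\delta_{2,i}=1$, and put $W_2=U_{i+1}$. Then $|U_0:W_2|\le16\prod_j\delta_{2,j}^3$. The
group $U_i$ is generated by two elements and lies in $\Phi(U_0)$. By Lemma~\ref{meta}(2) it is metacyclic, and $G\cap W_2$ is cyclic or
generalized quaternion.

Let $W$ be the direct product of the groups $W_p$. By \eqref{eq:defect}, $|G:G\cap W|\le|A:W|\le16\kappa^4$. The nilpotent group $G\cap W$ has
a cyclic subgroup of index at most $2$. So we may take $f(k)=32\kappa^4$.
\end{proof}

\end{document}
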